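# Non-Standard Interactions at a Neutrino Factory: all exact degeneracies, sensitivity laws and CP violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically what a Neutrino Factory can measure when the six standard oscillation parameters and all eight parameters of Non-Standard Interactions (NSI) in propagation are free. No expansion in $\theta_{13}$, $\Delta m^2_{21}$ or the NSI is made, and both mass orderings are allowed. We first classify all exact degeneracies of the golden and muon disappearance spectra at constant density. They are generated by the known generalized mass ordering degeneracy and two further transformations, one of which survives in every channel and at every baseline. We then show that the Fisher matrix has exactly two null directions at the Standard Model point. As a result, the marginalized sensitivity to each off-diagonal NSI parameter scales with the exposure as $\mathcal N^{-1/4}$, against $\mathcal N^{-1/2}$ when they are fitted one at a time. We give an explicit lower bound valid for any statistical test, and prove that one density discontinuity generically restores the $\mathcal N^{-1/2}$ law. Finally, we show that no CP-violating choice of the four phases is exactly mimicked by a CP-conserving point. The fraction of the phase space where CP violation escapes discovery generically falls as $\mathcal N^{-2}$.

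## I. Introduction

NSI in propagation [1] turn the matter potential into an arbitrary Hermitian matrix. A Neutrino Factory (NF) is well suited to measure this matrix, but its entries are strongly correlated with each other and with the standard parameters.

Coloma, Donini, López-Pavón and Minakata [2] simulated these correlations with all NSI parameters present. They found sensitivities down to $10^{-3}$ for the off-diagonal ones, and they scanned the CP discovery potential in $(\delta,\phi_{e\mu},\phi_{e\tau})$. Their main analysis had a fixed mass ordering and $\theta_{13}\le5^\circ$. The CP scan also kept the NSI moduli and the solar and atmospheric parameters fixed, and omitted $\phi_{\mu\tau}$. It showed "holes" where CP violation could not be established. A simulation cannot tell whether such holes, or the correlations behind them, would survive any increase in statistics.

Several parts of this problem have been studied elsewhere. One exact symmetry, $H\to-H^*$, is known as the generalized mass ordering degeneracy [3,4], and the four CP-odd invariants are known [5]. Other degeneracies have been found perturbatively, at fixed energy, or numerically [6–8]. They include a leading-order cancellation for $\epsilon_{e\mu}\simeq\tan\theta_{23}\,\epsilon_{e\tau}$ [9]. The recent NF study [10] varies one or two NSI parameters at a time at constant density, and finds a strong $\epsilon_{e\mu}$–$\epsilon_{e\tau}$ correlation. The rank of the Fisher matrix has been examined for the six standard parameters [11], and for one off-diagonal coupling at a time [12]. To our knowledge, neither a complete list of exact degeneracies nor the sensitivity law in the full parameter space has been obtained. We derive both here.

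Section II sets up the formalism and Sec. III the statistical treatment. The degeneracies are classified in Sec. IV. Section V deals with sensitivities and Sec. VI with CP violation, and Sec. VII summarizes the results and their limits. The Appendix contains the expansion needed for a varying density. No simulation is used.

## II. Neutrino oscillations with a general matter potential

In the flavor basis, the evolution along $0\le t\le L$ is governed by

$$H=xM+n(t)V,\qquad x=\frac1{2E},\qquad M=U\,{\rm diag}(m_1,m_2,m_3)\,U^\dagger,\qquad V=A\,[{\rm diag}(1,0,0)+\epsilon].\tag{1}$$

The $m_k$ are the *squared* masses, listed in increasing order for either mass ordering. The constant $A$ is $\sqrt2G_F$ times the mean electron density. The profile $n(t)$ is known, piecewise $C^2$, and has mean one. Since $V$ is an arbitrary Hermitian matrix, it absorbs any error in the overall density. We write $u_k$ for the columns of $U$ and set $W=U^\dagger VU$.

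If $S$ is the evolution matrix, $P_{\alpha\beta}=|S_{\beta\alpha}|^2$ extends to an entire function of $x$. The antineutrino probability is $P_{\alpha\beta}(-x)$.

We identify pairs $(M,V)$ that differ by multiples of the identity or by a constant rephasing of the flavors. This leaves 14 parameters. The true $M$ is always assumed *admissible*:

$$m_1<m_2<m_3,\qquad m_2-m_1\ne m_3-m_2,\qquad U_{\alpha k}\ne0,\qquad M_{\alpha\beta}\neq0\ \ (\alpha\ne\beta).\tag{2}$$

The measured masses and angles satisfy (2) for every $\delta$. The fitted $M$ is arbitrary.

Let $s=1,2,3$ label the entries $e\mu,\mu\tau,\tau e$, and define

$$r_s=V_s/M_s=a_s+ib_s,\qquad \Phi=\arg(M_1M_2M_3).\tag{3}$$

We use the following coordinates:

- the six vacuum quantities $p$, namely the two diagonal differences of $M$, the $|M_s|$ and $\Phi$;
- the two diagonal differences $d$ of $V$;
- the real vectors $a$ and $b$.

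Rephasing invariants of this kind are familiar from standard matter effects [13]. In particular, ${\rm Im}\,M_1M_2M_3\propto\sin\delta$. CP is conserved when $M$ and $V$ can be made real together [5], that is, when $\sin\Phi=0$ and $b=0$.

Three transformations leave all nine probabilities unchanged, for neutrinos and antineutrinos at all energies.

- **Reflection** [3,4]. The map $(M,V)\to(-M^*,-V^*)$ sends $S$ to $S^*$.
- **Flip** (constant density). Suppose that, for some flavor $\alpha$, $V_{\alpha\beta}=wM_{\alpha\beta}$ for both $\beta\ne\alpha$, with $w$ not real. Replace $w$ by $w^*$. This amounts to rephasing $\nu_\alpha$ by the energy-dependent factor $(x+w^*)/(x+w)$. A flip exists precisely when two of the $r_s$ are non-real and conjugate.
- **Winding.** Suppose that a mass eigenstate $u_k$ is also an eigenvector of $V$. Adding $(2\pi q/L)\,u_ku_k^\dagger$ to $V$, with $q$ an integer, leaves $S$ unchanged.

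For $\alpha=e$ the flip requires $\epsilon_{e\mu}/\epsilon_{e\tau}=M_{e\mu}/M_{e\tau}\simeq\tan\theta_{23}$. It therefore acts on the exact version of the locus singled out in [9].

## III. The setup and its statistical treatment

We need only one detector, one polarity for each channel, and the two channels $\nu_e\to\nu_\mu$ and $\nu_\mu\to\nu_\mu$. The expected count in bin $i$ of channel $\alpha\in\{e,\mu\}$ is

$$N_i=\mathcal N\Big[\nu_\alpha\int R_i(E)\,P_{\alpha\mu}\,dE+{\rm bg}_i\Big].\tag{4}$$

Here $\mathcal N$ is the exposure and the backgrounds ${\rm bg}_i$ are known. The normalizations $\nu_e,\nu_\mu>0$ are free and carry no prior. The responses $R_i\ge0$ are nonzero and supported in a compact window of positive energies. We call the two functions $\nu_\alpha P_{\alpha\mu}$ the *spectra*.

True values carry a bar. The fit runs over any compact domain $\mathcal D$ of $(M,V,\nu)$ with the true point in its interior. We use

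$$\chi^2=4\sum_i\Big(\sqrt{N_i}-\sqrt{\bar N_i}\Big)^2,\tag{5}$$

whose quadratic part is the Poisson Fisher matrix. The symbol $\asymp$ means equality up to factors bounded above and below by positive constants independent of $\mathcal N$.

We consider successively refined binnings with the following property: in each channel, a continuous function orthogonal to all the $R_i$ of all the binnings vanishes on some interval. This holds for perfect resolution. It also holds for the Gaussian resolution $\sigma\propto\sqrt E$ of the iron detector in [2], because that smearing is, up to nonvanishing factors, a Laplace transform in $1/E$.

**Lemma 1.** *For every sufficiently fine finite binning, two points of $\mathcal D$ have equal counts only if their spectra agree for all $x$. A sufficiently fine binning is also injective on any given finite-dimensional space of analytic perturbations of the spectra.*

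*Proof.* Differences of counts extend to entire functions of the coordinates of the two points. Their common zero sets form a decreasing sequence of complex analytic sets, and such a sequence is stationary on compact sets [14]. On the limiting set the spectra agree on an interval, and hence everywhere. The second statement holds because a decreasing sequence of finite-dimensional kernels is stationary. ∎

From now on the binning is assumed fine enough in this sense.

## IV. Degeneracies left by the $\nu_e\to\nu_\mu$ and $\nu_\mu\to\nu_\mu$ channels

### A. Recovering the vacuum parameters

We use two elementary facts about finite sums $\sum_jc_je^{-i\kappa_jx}$ with distinct real frequencies $\kappa_j$.

- **(E1)** If the $c_j$ are constants and the sum tends to zero as $x\to+\infty$, then all $c_j=0$. Indeed, its mean square is $\sum|c_j|^2$.
- **(E2)** If the $c_j(x)$ are meromorphic at infinity and the sum vanishes identically, then all $c_j\equiv0$. Otherwise the nonzero term of largest frequency would dominate as $x\to+i\infty$.

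**Lemma 2.** *Let $U$ be unitary with no zeros in its $e$ and $\mu$ rows, and let $\gamma_k$ be real. The numbers*

$$C^\alpha_{jk}=\nu_\alpha\,U_{\mu j}U^*_{\alpha j}U^*_{\mu k}U_{\alpha k}\,e^{-i(\gamma_j-\gamma_k)},\qquad j\ne k,\quad\alpha=e,\mu,\tag{6}$$

*determine the $\nu_\alpha$, the differences $\gamma_j-\gamma_k$ modulo $2\pi$, and $U$ up to row and column phases. The reconstruction is smooth, so the same holds for first-order variations.*

*Proof.* First, $\gamma_j-\gamma_k=-\arg C^\mu_{jk}$. For distinct $j,k,l$ put

$$Z^\alpha_k=|C^\alpha_{jk}C^\alpha_{kl}/C^\alpha_{jl}|=\nu_\alpha|U_{\mu k}|^2|U_{\alpha k}|^2 .$$

Then $\sqrt{\nu_\mu}=\sum_k\sqrt{Z^\mu_k}$, which gives $|U_{\mu k}|$. Next, $\nu_e=\sum_kZ^e_k/|U_{\mu k}|^2$, which gives $|U_{ek}|$. Choosing $U_{\mu k}>0$, we have $\arg U_{ek}-\arg U_{ej}=\arg(C^e_{jk}/C^\mu_{jk})$. Unitarity fixes the third row up to a phase. ∎

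**Lemma 3.** *For any profile, suppose that $(M',V',\nu')$ has the same spectra as an admissible $(M,V,\nu)$. After a reflection if necessary, we may take $M'=M$, $\nu'=\nu$ and $W'_{kk}-W_{kk}\in(2\pi/L)\mathbb Z$.*

*Proof.* By Eq. (A2), $S=e^{-i(xM+V_0)L}+O(1/x)$ for any Hermitian $M$, where $V_0$ is the part of $V$ that commutes with $M$. Up to $O(1/x)$, the spectra are therefore exponential sums with frequencies $(m_j-m_k)L$. By (E1), these sums agree for the two points.

At the admissible point there are three distinct positive frequencies. Their coefficients are the nonzero numbers (6), with $\gamma_k=W_{kk}L$. Hence $M'$ has the same gaps as $M$, in the same or the opposite order. A reflection reverses the order, and Lemma 2 gives the rest. ∎

### B. The complete list at constant density

**Theorem 1.** *Let $n\equiv1$, let $M$ be admissible, and let $V$ be arbitrary. Another point has the same two spectra if and only if it has the same normalizations and is obtained from $(M,V)$ by reflections, flips and windings.*

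*Proof.* Sufficiency was shown in Sec. II. For necessity, Lemma 3 lets us take $M'=M$ and $\nu'=\nu$.

*Step 1: the Hamiltonians agree up to energy-dependent phases and constant level shifts.* The eigenvalues of $M$ are simple. Hence the eigenvalues $\lambda_k(x)$ and spectral projectors $Q_k(x)$ of $H(x)$ are holomorphic for large $|x|$. Both $Q_k$ and $\gamma_k=(\lambda_k-xm_k)L$ are holomorphic at infinity. The spectra are exactly

$$\nu_\alpha P_{\alpha\mu}=\sum_{j,k}C^\alpha_{jk}(x)\,e^{-ix(m_j-m_k)L},\qquad C^\alpha_{jk}=\nu_\alpha(Q_j)_{\mu\alpha}(Q_k)_{\alpha\mu}\,e^{-i(\gamma_j-\gamma_k)}.\tag{7}$$

By (E2), the two points have the same $C^\alpha_{jk}(x)$ for $j\ne k$. Apply Lemma 2 to the mixing matrix in matter at each large real $x$. This gives

$$H'(x)=D(x)\Big[H(x)+\sum_kc_kQ_k(x)\Big]D(x)^\dagger ,\tag{8}$$

with $D(x)$ diagonal and unitary, and $c_k=\lambda'_k-\lambda_k$. The differences of the $c_k$ are continuous and lie in $(2\pi/L)\mathbb Z$. Their sum is ${\rm tr}(V'-V)$. So each $c_k$ is constant.

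*Step 2: all $c_k$ equal.* We may set them to zero. Then $V$ and $V'$ have the same diagonal. Since $H_s=M_s(x+r_s)$, the other rephasing invariants give

$$|x+r_s'|^2=|x+r_s|^2,\qquad\prod_s(x+r_s')=\prod_s(x+r_s).$$

The first identity says that $r'_s$ is $r_s$ or $r_s^*$. The second then says that the $r_s$ which change form a multiset of non-real numbers closed under conjugation. This multiset is either empty or one conjugate pair. In the latter case the change is a flip.

*Step 3: the $c_k$ are not all equal.* Some $c_k$ differs from both of the others. As polynomials in $\lambda$, $\det(\lambda-H)$ and $\det(\lambda+c_k-H')$ then have the single common root $\lambda_k(x)$, because the three branches have different slopes at infinity. Their greatest common divisor over $\mathbb C(x)$ is thus $\lambda-\lambda_k$, so $\lambda_k$ is rational. It has no finite poles and grows at most linearly. Hence $\lambda_k=xm_k+W_{kk}$.

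If all three $c_k$ differ, this holds for every $k$. Then ${\rm tr}\,V^2=\sum_kW_{kk}^2$, so $W$ is diagonal. The sum in (8) consists of windings, up to a multiple of the identity, and Step 2 applies.

Otherwise we may reduce the sum in (8) to $cQ_k$, with $0\ne c\in(2\pi/L)\mathbb Z$. The diagonal of (8) shows that each $(Q_k)_{\alpha\alpha}$ is constant.

Choose an eigenvector $u(x)$ for $\lambda_k$ whose components are coprime polynomials. The adjugate of $\lambda_k-H$ equals $h(x)\,u(x)u(x^*)^\dagger$ with $h$ rational and nonzero. The components of $u$ have no common zero, so $h$ is a polynomial. The adjugate has degree at most two, so $\deg u\le1$.

If $u$ is constant, then $cQ_k$ is a winding and Step 2 applies.

If $\deg u=1$, normalize it as $u_\alpha=U_{\alpha k}(x+w_\alpha)$. Constancy of $(Q_k)_{\alpha\alpha}$ makes $|x+w_\alpha|$ independent of $\alpha$, while coprimality forbids the $w_\alpha$ from being all equal. So $w_\alpha=w$ is non-real for one flavor $\alpha$, and $w_\beta=w^*$ for the other two.

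Evaluate row $\beta\neq\alpha$ of $(H-\lambda_k)u=0$ at $x=-w^*$. This gives $H_{\beta\alpha}(-w^*)=0$, that is, $V_{\alpha\beta}=wM_{\alpha\beta}$. A flip is therefore available. It preserves the form of (8) and turns $u(x)$ into $(x+w^*)u_k$. We are back in the case of a constant eigenvector. ∎

Flips and windings exist only on subsets of codimension two and four, respectively. Elsewhere, one detector fixes all 14 parameters up to reflection, and no exact octant or intrinsic degeneracy remains. Where a flip does exist, neither $\tau$ detection nor further constant-density baselines can remove it.

## V. Sensitivities with all NSI parameters free

### A. Null directions of the Fisher matrix

**Lemma 4.** *Let $n\equiv1$, and let $\delta H(x)$ be a Laurent polynomial with Hermitian coefficients. The spectra are stationary under $(\delta H,\delta\nu)$ if and only if $\delta\nu=0$ and, identically for real $x$,*

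$$\delta H_{ee}=\delta H_{\mu\mu}=\delta H_{\tau\tau},\qquad{\rm Re}\frac{\delta H_s}{H_s}=0,\qquad\sum_s{\rm Im}\frac{\delta H_s}{H_s}=0.\tag{9}$$

*Proof.* Conditions (9) say that $\delta H$ is an infinitesimal rephasing plus a multiple of the identity, so they are sufficient.

Conversely, vary (7) while holding the explicit $m_k$ fixed. By first-order perturbation theory, $\delta\lambda_k$ and $\delta Q_k$ are meromorphic at infinity. Hence (E2) gives $\delta C^\alpha_{jk}=0$ for $j\ne k$. Lemma 2 then gives $\delta\nu=0$ and (9) for large real $x$. These are rational identities, so they hold identically. ∎

**Theorem 2.** *At constant density, the Fisher matrix has a kernel of dimension two if the three $r_s$ are real and equal. The dimension is one if exactly two of them are real and equal, and zero otherwise. For diagonal $V$, and in particular in the Standard Model, the kernel is*

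$$\delta V_s=iy_sM_s,\qquad y_s\in\mathbb R,\qquad y_1+y_2+y_3=0.\tag{10}$$

*It remains null for all channels and all constant-density baselines.*

*Proof.* By Lemma 1, we must solve (9) with

$$\frac{\delta H_s}{H_s}=\frac{\delta M_s}{M_s}+\frac{\delta r_s}{x+r_s}.$$

The diagonal condition and the limit $x\to\infty$ give $\delta p=\delta d=0$.

The second condition becomes ${\rm Re}[\delta r_s(x+r_s^*)]=0$. Thus $\delta r_s=iy_s$ with $y_s$ real, and $y_s=0$ unless $r_s$ is real.

The third condition is $\sum_sy_s/(x+r_s)=0$. It says that the $y_s$ sum to zero within each group of equal $r_s$.

Conditions (9) make all nine probabilities stationary, and the solutions found remain solutions when the density is rescaled. ∎

Two known observations lie in the plane (10). One is the poor sensitivity to ${\rm Im}\,\epsilon_{\mu\tau}$ found in [2]. The other concerns the direction $\epsilon_{e\beta}\propto iM_{e\beta}$. At $\delta=-90^\circ$ this has approximately real $\epsilon_{e\mu}\simeq\tan\theta_{23}\,\epsilon_{e\tau}$, which matches the correlation seen in [10]. Theorem 2 shows that no correction in $\theta_{13}$ or $\Delta m^2_{21}$ lifts these directions, and that there are no others.

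### B. The fourth-root law

**Theorem 3.** *Let $n\equiv1$, and let $\bar V$ be diagonal and not a multiple of the identity. Near the true point,*

$$\chi^2\asymp\mathcal N\Big[\,|\delta p|^2+|\delta d|^2+|\delta\nu|^2+|a|^2+(b_1+b_2+b_3)^2+|b|^4\Big].\tag{11}$$

*At any fixed $\chi^2$ threshold and large $\mathcal N$, the largest allowed value of each of $|\epsilon_{e\mu}|$, $|\epsilon_{e\tau}|$, $|\epsilon_{\mu\tau}|$ is $\asymp\mathcal N^{-1/4}$. If the other two are fixed to zero, it is $\asymp\mathcal N^{-1/2}$.*

*Proof.* At each $x$ in the energy window, rephase $H$ so that its off-diagonal entries are

$$\hat H_s=x|M_s|\,|1+r_s/x|\,e^{i(\Phi+\Theta)/3},\qquad\Theta=\sum_s\arg(1+r_s/x).$$

Put $\sigma=b_1+b_2+b_3$ and $\xi=(\delta p,\delta d,\delta\nu,a,\sigma,b_1^2,b_2^2,b_3^2)$. Since $|b|=O(|\xi|^{1/2})$, we have uniformly in the window

$$\frac{\hat H_s}{\bar H_s}-1=\frac{\delta|M_s|}{|\bar M_s|}+\frac{a_s}{x}+\frac{b_s^2}{2x^2}+\frac i3\Big(\delta\Phi+\frac\sigma x\Big)+O(|\xi|^{3/2}).\tag{12}$$

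The diagonal entries are linear in $\delta p$ and $\delta d$. The change in the counts is therefore $\mathcal N[\Lambda\xi+O(|\xi|^{3/2})]$ for a linear map $\Lambda$.

Regard the 17 components of $\xi$ as independent, and suppose that $\Lambda\xi=0$. Lemmas 1 and 4 impose (9) on the linear part of (12). Separating the powers of $x$ gives $\xi=0$. Thus $\Lambda$ is injective, and $\chi^2\asymp\mathcal N|\xi|^2$, which is (11).

The true point has no flip, because all $r_s=0$. It has no winding, because no $u_k$ has a zero component. By Theorem 1, Lemma 1 and compactness, the allowed region shrinks onto the true point and its reflection. Reflection preserves $\chi^2$ and the $|V_s|$, so (11) controls the whole region.

Equation (11) bounds $|a|$ by $O(\mathcal N^{-1/2})$ and $|b|$ by $O(\mathcal N^{-1/4})$. The latter rate is attained by $b_s=-b_{s'}$. If only one $r_s$ is free, then $b_s=\sigma$, which gives the rate $\mathcal N^{-1/2}$. ∎

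Fourth-root rates are a known consequence of singular information matrices [15]. Here they mean that halving a marginalized off-diagonal limit eventually costs sixteen times the data rather than four.

### C. An explicit bound at finite statistics

The next result holds for any channels, baselines, profiles and binning. Let the true potential be diagonal. Fix a flavor $\alpha$ and consider the alternative

$$\epsilon_{\alpha\beta}=i\epsilon_0\,\frac{M_{\alpha\beta}}{\mathcal M_\alpha}\quad(\beta\ne\alpha),\qquad\mathcal M_\alpha^2=\sum_{\beta\ne\alpha}|M_{\alpha\beta}|^2,\qquad\epsilon_0>0,\tag{13}$$

with all other parameters unchanged. For each detector, let $N_0$ be the number of beam events expected if every neutrino arrived in the flavor most likely to be detected at its energy.

**Theorem 4.** *Suppose that a test based on Poisson counts excludes (13) at 95% CL with probability at least $1/2$. Then*

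$$\sum_{\rm detectors}N_0\,\eta^2\ge0.33,\qquad\eta=\epsilon_0A\int_0^L|n-1|\,dt+\epsilon_0^2\,\frac{A^2LE_{\max}}{\mathcal M_\alpha}.\tag{14}$$

*Proof.* The part of $H$ that couples $\nu_\alpha$ to the other flavors is $z|\alpha\rangle\langle v|+{\rm h.c.}$ Here $v$ is a fixed unit vector orthogonal to $|\alpha\rangle$, and $z=x\mathcal M_\alpha+i\epsilon_0An(t)$. Changing $z$ by $\Delta z$ changes $S$ by at most $\int|\Delta z|\,dt$ in operator norm. We reach the true Hamiltonian in three steps.

1. Replace $n$ by 1 in $z$. This costs the first term of $\eta$.
2. Rephase $\nu_\alpha$ so that the now constant $z$ becomes ${\rm sgn}(x)|z|$. No probability changes.
3. Replace $|z|$ by $|x|\mathcal M_\alpha$. This costs at most $L\epsilon_0^2A^2/(2|x|\mathcal M_\alpha)$, which is bounded by the second term.

Hence $\sum_\beta\big(\sqrt{P_{\gamma\beta}}-\sqrt{\bar P_{\gamma\beta}}\big)^2\le\eta^2$ for each initial flavor $\gamma$.

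Each $\sqrt{N_i}$ is a weighted $L^2$ norm of the $\sqrt{P_{\gamma\beta}}$, with the background as a fixed extra component. The triangle inequality, summed over bins, gives

$$h^2\equiv\sum_i\Big(\sqrt{N_i}-\sqrt{\bar N_i}\Big)^2\le\sum N_0\,\eta^2 .$$

The overlap $\sum\sqrt{{\rm Prob}\cdot\overline{\rm Prob}}$ of the two Poisson distributions is $e^{-h^2/2}$. Apply the Cauchy–Schwarz inequality on the rejection region and on its complement. This bounds the overlap by $\sqrt{0.05\times0.5}+\sqrt{0.95\times0.5}<0.8474$, so $h^2>0.33$. ∎

For one constant-density baseline, (14) gives

$$\epsilon_0\ge k_\alpha N_0^{-1/4},\qquad k_\alpha=0.75\,\Big(\frac{\mathcal M_\alpha}{A^2LE_{\max}}\Big)^{1/2}.\tag{15}$$

The table evaluates $k_\alpha$, rounded down. We take $\mathcal M_e=3.6\times10^{-4}\,{\rm eV}^2$, $\mathcal M_\mu=1.2\times10^{-3}\,{\rm eV}^2$ and an electron fraction of $1/2$.

| $L$ (km) | $E_{\max}$ (GeV) | density (g/cm³) | $k_e$ | $k_\mu$ |
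|---|---|---|---|---|
| 1285 | 5 | 2.85 | 0.72 | 1.3 |
| 2542 | 8 | 2.85 | 0.40 | 0.74 |
| 4000 | 25 | 3.4 | 0.15 | 0.28 |
| 4000 | 50 | 3.4 | 0.10 | 0.19 |

The first two rows are the setups of [10]. Reaching $(|\epsilon_{e\mu}|^2+|\epsilon_{e\tau}|^2)^{1/2}=10^{-3}$ there requires $N_0>2\times10^{11}$ and $N_0>2\times10^{10}$, respectively, even with no systematic errors. The last two rows are constant-density versions of the intermediate baseline of [2], whose simulations used the PREM profile [16].

### D. Effect of density discontinuities

Both the flip and the null plane rely on a rephasing that does not depend on position. A jump in the density obstructs it.

**Theorem 5.** *Let $M$ be admissible, with $(m_2-m_1)/(m_3-m_1)$ irrational.*

*(a) If $n$ has a jump inside $(0,L)$, the Fisher matrix is nonsingular for every $V$. Locally, all 14 parameters are then measured at the rate $\mathcal N^{-1/2}$.*

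*(b) Suppose that $n$ has two interior jumps, and let $X_{12}$ be the integral of $n$ between them. Consider two points with equal spectra whose traceless potentials obey $(\|V\|+\|V'\|)X_{12}<\pi$. Then they are related by reflections and windings alone.*

The proof is in the Appendix. The irrationality condition excludes a set of measure zero. The norm condition is mild: the two boundaries of the PREM lower crust have $X_{12}\approx30$ km on a 4000 km chord, which allows $\|V\|+\|V'\|$ up to about $150A$.

Theorems 2, 4 and 5 together identify the source of all first-order information on the plane (10). It is the variation of the density along the path, and (14) limits how much that variation can supply.

## VI. Discovery potential for CP violation in the $(\delta,\phi_{e\mu},\phi_{e\tau},\phi_{\mu\tau})$ space

### A. CP violation without T asymmetry

Take constant density, $\delta=0$, real $\epsilon_{\mu\tau}$, and $V_{e\beta}=wM_{e\beta}$ with $w$ not real. This point violates CP. Nevertheless, $H(x)$ can be made real by a rephasing at each energy, so $P_{\alpha\beta}=P_{\beta\alpha}$ at every energy and baseline.

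Tests based on T-odd terms [17] cannot see this CP violation. Its sign cannot be measured either, because the flip maps the point to its complex conjugate. The next theorem shows that its presence can still be established.

### B. CP volume fraction

Let $\chi^2_{\rm CPC}$ be the minimum of (5) over *all* CP-conserving points of $\mathcal D$. Thus the masses, their ordering, the angles, the NSI moduli and the normalizations are all free.

Fix the true values of everything except the four phases, with nonzero off-diagonal NSI moduli. Assume that the resulting four-dimensional torus lies in $\mathcal D$. Extending the three-phase definition of [2], let $F(\mathcal N)$ be the fraction of this torus on which $\chi^2_{\rm CPC}$ exceeds a fixed positive threshold.

**Theorem 6.** *At constant density, every CP-violating true point has $\chi^2_{\rm CPC}=g\,\mathcal N$ with $g>0$. Hence $F\to1$.*

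*Suppose also that, at each of the 16 CP-conserving points of the torus, the $r_s$ are distinct and no winding exists. Then*

$$1-F(\mathcal N)\asymp\mathcal N^{-2}.\tag{16}$$

*Proof.* A CP-conserving point has real $r_s$, so it admits no flip. Reflections and windings keep real matrices real. By Theorem 1, a CP-conserving point cannot share its spectra with a CP-violating one. Lemma 1 and compactness then give $g>0$.

On the torus, $g$ is continuous and vanishes only where all four phases are $0$ or $\pi$. This proves $F\to1$.

Let $\phi_0$ be one of these 16 points, and let the true phases $\phi$ approach it. By Theorem 1 and compactness, the minimizing point also approaches $\phi_0$, after a reflection if necessary.

By Theorem 2, the map from the parameters to $\sqrt{N_i/\mathcal N}$ has an injective differential at $\phi_0$. It is therefore bi-Lipschitz nearby. Since CP-conserving points have $\sin\Phi=0$ and $b=0$,

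$$g(\phi)\ge{\rm const}\times(\sin^2\Phi+|b|^2).$$

The Jacobian of $(\sin\Phi,b)$ with respect to the four phases is triangular. Its diagonal entries are $\partial_\delta\sin\Phi\ne0$ and $\pm r_s\neq0$. Thus $g\ge{\rm const}\,|\phi-\phi_0|^2$. Using $\phi_0$ itself as the fitted point gives the reverse inequality.

The undiscovered region therefore contains, and is contained in, 16 four-dimensional balls of radius $\asymp\mathcal N^{-1/2}$. This is (16). ∎

For $\epsilon_{\mu\tau}=0$, the three-phase space of [2], the same argument gives $1-F\asymp\mathcal N^{-3/2}$. The first part of the theorem also holds for layered profiles under the hypotheses of Theorem 5(b), with the same proof.

## VII. Summary and conclusions

With all NSI parameters, all four phases and both mass orderings free, the golden and disappearance channels have the following properties.

- At constant density, reflections, flips and windings generate every exact degeneracy.
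- At the Standard Model point, the constant-density Fisher matrix has exactly two null directions. Marginalized limits on all three off-diagonal parameters scale as $\mathcal N^{-1/4}$, so fits of one parameter at a time have the wrong exponent. Equations (14) and (15) bound the reach of any analysis.
- A known density discontinuity generically restores the rate $\mathcal N^{-1/2}$, and two nearby discontinuities remove the flip.
- Under the hypotheses of Theorem 1 or 5(b), holes in the CP discovery potential away from CP-conserving points are effects of finite statistics or coarse binning. They are not exact degeneracies.

The results also apply to the pair $\nu_\mu\to\nu_e$, $\nu_\mu\to\nu_\mu$ used with conventional beams. This is because transposing $S$ amounts to conjugating $(M,V)$ and reversing the profile.

The analysis has limits. We have not computed the constants in (11) and (16), or the number of bins that Lemma 1 requires, and approximate degeneracies may still dominate at realistic exposures. The table gives lower bounds, not projected sensitivities. The identifiability results assume that the detector response, the backgrounds and the shape of the profile are known, and that $\epsilon$ is constant along the path.

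## Appendix: Expansion for a varying density and proof of Theorem 5

### 1. The expansion

Sums over density jumps like the one below are familiar from Earth effects on solar neutrinos [18].

Write $V=V_0+V_1$, where $V_0$ is the block-diagonal part of $V$ with respect to the eigenspaces of $M$. Let $K$ be the off-block-diagonal, anti-Hermitian solution of $[M,K]=-V_1$. Substitute $\psi=e^{nK/x}\varphi$ in the evolution equation. Between jumps, $\varphi$ evolves with

$$xM+nV_0+\frac1x\big(n^2B-i\dot nK\big)+O(x^{-2}),\qquad B=[V,K]-\tfrac12[V_1,K].\tag{A1}$$

Set $n=0$ outside $[0,L]$, so that the two endpoints count as jumps. At a jump $\Delta n_l$ located at $t_l$, $\varphi$ is multiplied by $e^{-\Delta n_lK/x}$. With $X(t)=\int_0^tn$, it follows that

$$S=S_0(L)+O(1/x),\qquad S_0(t)=e^{-i[xMt+V_0X(t)]}.\tag{A2}$$

The analogous estimate holds uniformly on subintervals.

Now let $M$ have simple eigenvalues, and go to first order in $1/x$. Integration by parts shows that the off-diagonal integrals over the smooth pieces contribute only $O(x^{-2})$. With $\omega_{jk}=W_{jj}-W_{kk}$, we obtain

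$$(U^\dagger SU)_{jk}=\delta_{jk}\,e^{-i(xm_k+W_{kk})L}+\frac{T_{jk}(x)}x+O(x^{-2}),\tag{A3}$$

$$T_{jk}=\frac{W_{jk}\,e^{-iW_{jj}L}}{m_j-m_k}\sum_l\Delta n_l\,e^{i\omega_{jk}X(t_l)}\,e^{-ix[m_j(L-t_l)+m_kt_l]}\qquad(j\ne k).\tag{A4}$$

Each $T_{kk}$ is a constant times $e^{-ixm_kL}$. For real $x$, these estimates are locally uniform for complex $W$, and all terms are holomorphic in $W$. By Cauchy's estimate, (A3) may be differentiated with respect to $W$.

### 2. Proof of part (b)

Apply Lemma 3 to the two points. For $\alpha=e,\mu,\tau$ define

$$f_\alpha=\sum_kU_{\mu k}U^*_{\alpha k}\,e^{-i(xm_k+W_{kk})L},\qquad g_\alpha=\sum_{j,k}U_{\mu j}(T'-T)_{jk}U^*_{\alpha k}.$$

The function $f_\alpha$ is common to both points. So is $P_{\alpha\mu}$, where the case $\alpha=\tau$ follows from unitarity. Write $f^\#(x)=f(x^*)^*$. The $1/x$ term of $P'_{\alpha\mu}-P_{\alpha\mu}$, together with (E1), gives

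$$g_\alpha/f_\alpha=-g_\alpha^\#/f_\alpha^\#.\tag{A5}$$

*The ratio $g_\alpha/f_\alpha$ is constant.* By (A5), its poles are common zeros of $f_\alpha$ and $f_\alpha^\#$. Put $Y=e^{-ix(m_2-m_1)L}$ and $Z=e^{-ix(m_3-m_1)L}$. Such a zero satisfies

$$h_1+h_2Y+h_3Z=0,\qquad h_1^*YZ+h_2^*Z+h_3^*Y=0,$$

where the $h_k\neq0$ are the coefficients of $f_\alpha$. Eliminating $Z$ leaves a quadratic in $Y$ with nonzero leading coefficient. Since the ratio of the gaps is irrational, the pair $(Y,Z)$ determines $x$. There are thus at most two poles.

The frequencies of $g_\alpha$ lie in $[m_1L,m_3L]$, so $g_\alpha/f_\alpha$ is bounded outside a horizontal strip. Subtract its principal parts. What remains is entire, and it has finite order because it is a quotient of entire functions of exponential type. By the Phragmén–Lindelöf and Liouville theorems it is a constant $c_\alpha$. Hence $g_\alpha-c_\alpha f_\alpha\to0$ along the real axis, and (E1) gives $g_\alpha=c_\alpha f_\alpha$.

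*Reading off the jumps.* It follows that, for each $k$,

$$\sum_\alpha g_\alpha U_{\alpha k}=\sum_jU_{\mu j}(T'-T)_{jk}\tag{A6}$$

contains only the frequencies $m_1L$, $m_2L$ and $m_3L$.

Take $k=2$. The interior jumps contribute distinct frequencies, which lie in $(m_1L,m_2L)$ for $j=1$ and in $(m_2L,m_3L)$ for $j=3$. Each coefficient must vanish. So at every interior jump

$$W'_{jk}\,e^{i\omega'_{jk}X(t_l)}=W_{jk}\,e^{i\omega_{jk}X(t_l)}\tag{A7}$$

for $jk=12$ and $32$, and by Hermiticity for $21$ and $23$.

For $k=1$ and $k=3$, the only remaining contributions of interior jumps to (A6) are those with $jk=31$ and $13$. For a given jump, these two frequencies add up to $(m_1+m_3)L\ne2m_2L$. At least one of them therefore differs from $m_2L$, and (A7) holds for this pair as well.

*Conclusion.* If $W_{jk}=0$, then (A7) gives $W'_{jk}=0$. If $W_{jk}\neq0$, then (A7) at the two jumps gives $(\omega'_{jk}-\omega_{jk})X_{12}\in2\pi\mathbb Z$. But

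$$|\omega'_{jk}-\omega_{jk}|\,X_{12}\le2(\|V\|+\|V'\|)X_{12}<2\pi ,$$

so $\omega'_{jk}=\omega_{jk}$ and $W'_{jk}=W_{jk}$.

Thus $V'-V=\sum_k(2\pi q_k/L)\,u_ku_k^\dagger$ with integers $q_k$, and $q_j=q_k$ whenever $W_{jk}\ne0$. After subtracting a multiple of the identity, only those $u_k$ that are eigenvectors of $V$ contribute. These terms are windings. ∎

### 3. Proof of part (a)

By Lemma 1, a null vector of the Fisher matrix leaves the spectra stationary. We have

$$\delta S=-i\int_0^LS(L,t)\,(x\,\delta M+n\,\delta V)\,S(t,0)\,dt .$$

By (A2) and integration by parts, this equals $-ixL\,S_0(L)\sum_k\delta m_k\,u_ku_k^\dagger+O(1)$. Applying (E1) to the order-$x$ term of the disappearance spectrum shows that all $\delta m_k$ are equal. We set them to zero.

The remaining variables are $U$, $W$ and $\nu$, so we may differentiate (A3). At order $x^0$, (E1) and Lemma 2 give $\delta\nu=0$. They also give $\delta U=0$ and $\delta W_{kk}=0$, after removing rephasings and a multiple of the identity.

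At order $1/x$, the argument leading to (A7) applies with $\delta T$ in place of $T'-T$. One interior jump then gives $\delta W_{jk}=0$ for all $j\ne k$. The null vector vanishes. ∎
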